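\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\tits}{\partial_T}
\newcommand{\simp}{\partial_\triangle}
\newcommand{\RR}{\mathfrak R}
\newcommand{\rsimp}{\mathfrak R_\triangle}
\newcommand{\rplus}{\mathfrak R^+_\triangle}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\hX}{\widehat X}
\newcommand{\Gsim}{$G\!\sim$}
\newcommand{\step}[1]{\smallskip\textbf{#1:}}

\title{A common spine for the boundaries of a cube complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
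\keywords{CAT(0) cube complex, Tits boundary, Roller boundary, equivariant homotopy}

\begin{document}

\begin{abstract}
Fern\'os, Futer and Hagen proved that the Tits, simplicial and simplicial Roller boundaries of a finite-dimensional CAT(0) cube complex are homotopy equivalent, by maps that commute with automorphisms up to homotopy. We show that all three deformation retract equivariantly onto a single flag complex, which is an isometrically embedded $1$--Lipschitz retract of the Tits boundary. We also remove the dimension hypothesis from their theorem, and show by example that strict equivariance can then fail. As an application, the equivariant homotopy type of the Tits boundary of a right-angled Artin or Coxeter group does not depend on the CAT(0) space on which the group acts geometrically.
\end{abstract}

\maketitle

\section{Introduction}

A CAT(0) cube complex can be examined at infinity through its geodesic rays or through its hyperplanes. Fern\'os, Futer and Hagen \cite{FFH} showed that in finite dimension the two approaches lead to the same homotopy type. Their equivalence respects automorphisms only up to homotopy, so it does not compare fixed sets or orbit spaces. Their estimates also depend on the dimension. This paper removes each of these limitations.

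\subsection{Three boundaries}
Let $X$ be a CAT(0) cube complex, with no finiteness assumption, and let $G$ be a group of automorphisms of $X$. A $G$--invariant assignment of a width $\rho(h)>0$ to each hyperplane $h$ defines a piecewise Euclidean \emph{cuboid metric} on $X$. The standard metric is the case $\rho\equiv1$. We compare the following spaces.

\begin{enumerate}
\item The \emph{Tits boundary} $\tits X$ is the set of asymptotic classes of geodesic rays in the metric completion of $X$, with the Tits metric.
\item The \emph{simplicial Roller boundary} $\rsimp X$ is the simplicial realization of the poset $\RR X$ of \emph{Roller classes}. These are points of the Roller boundary, taken up to finitely many hyperplanes. The poset was studied by Guralnik \cite{Gu} and Genevois \cite{Ge}, and is close to Farley's profiles \cite{Fa}.
\item Hagen's \emph{simplicial boundary} $\simp X$ is built from unidirectional sets of hyperplanes \cite{Ha,Ha2}. It is defined when $X$ is \emph{$\omega$--dimensional}, meaning that there is no infinite family of pairwise crossing hyperplanes.
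\end{enumerate}

\subsection{Main results}
In the terminology of \cite{FFH}, a \emph{\Gsim homotopy equivalence} is a homotopy equivalence that commutes with each element of $G$ up to homotopy. Theorems A and B of \cite{FFH} give such equivalences among the three boundaries when $X$ is finite-dimensional and $\rho$ is bounded away from $0$ and $\infty$. A \emph{$G$--homotopy equivalence} is a stronger thing: the map, its homotopy inverse and both homotopies are equivariant. Equivariant maps between the two combinatorial boundaries appear in \cite[Section 6.4]{FFH}, but the nerve arguments used there for $\tits X$ do not produce equivariant maps.

We call $X$ \emph{tame} if every Roller class has only finitely many classes below it. All finite-dimensional complexes are tame. The \emph{spine} $\Sigma X$ is the simplicial complex whose vertices are the minimal Roller classes, and whose simplices are the finite sets of these that have an upper bound. For tame $X$ it is a flag complex.

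\begin{thmi}\label{A}
Let $X$ be a tame CAT(0) cube complex, for instance a finite-dimensional one. Give $X$ the standard metric, or any complete $G$--invariant cuboid metric. Then $\Sigma X$ embeds equivariantly in each of $\tits X$, $\simp X$ and $\rsimp X$, and each of these spaces has an equivariant strong deformation retraction onto it. For the all-right spherical metric on $\Sigma X$, the embedding in $\tits X$ is isometric and the retraction $\tits X\to\Sigma X$ is $1$--Lipschitz.

In particular, the three boundaries are $G$--homotopy equivalent, for either the weak or the metric topology on $\simp X$ and $\rsimp X$.
\end{thmi}

Thus, for every subgroup of $G$, the three fixed sets are homotopy equivalent, and so are the three orbit spaces. The closest precedent for the metric statement is due to Hagen, who embeds $\simp X$ in $\tits X$ and sketches a homotopy equivalence under the hypothesis of full visibility \cite[Proposition 3.37]{Ha}.

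Our second theorem has no hypothesis on $X$. Each Roller class $v$ determines a convex subset $Q(v)\subset\tits X$, as in \cite{FLM,FFH}; see Definition~\ref{Def:Q}. Let $\rplus X$ be the subcomplex of $\rsimp X$ spanned by the classes with $Q(v)\neq\varnothing$.

\begin{thmi}\label{B}
Let $X$ be any CAT(0) cube complex, with any $G$--invariant cuboid metric.
\begin{enumerate}
\item There is a \Gsim homotopy equivalence $\rplus X\to\tits X$.
\item If $X$ is complete, then $\rplus X=\rsimp X$.
\item If $X$ is $\omega$--dimensional, there is a \Gsim homotopy equivalence $\simp X\to\rsimp X$.
\end{enumerate}
\end{thmi}

The standard metric is complete when $X$ is locally finite or $\omega$--dimensional. So the main theorem of \cite{FFH} holds for every complex whose simplicial boundary is defined, and $\tits X\simeq\rsimp X$ for every locally finite complex.

The remaining hypotheses cannot be dropped. Example~\ref{Ex:Rado} is a locally finite, $\omega$--dimensional complex with a group that fixes points of $\tits X$ and $\rsimp X$ but no point of $\simp X$. Hence Theorem~\ref{A} fails without tameness. Example~\ref{Ex:Cube} is an incomplete complex for which $\tits X$ is empty and $\rsimp X$ is not.

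\subsection{Invariance of the Tits boundary for right-angled groups}
Croke and Kleiner \cite{CK} changed the visual boundary of a right-angled Artin group by changing the angles of its squares. Qing \cite{Qi} showed that changing only their side lengths can alter the equivariant homeomorphism type of the Tits boundary. In the positive direction, Xie \cite{Xi} proved that the union of the circles in the Tits boundary of a cocompact CAT(0) $2$--complex is determined by the group. Question 1.3 of \cite{FFH} asks which CAT(0) groups determine their Tits boundary up to \Gsim homotopy equivalence. We show that right-angled groups do so, in the strict sense and among all CAT(0) spaces.

\begin{thmi}\label{C}
Let $G$ be a finitely generated right-angled Artin or Coxeter group, and let $X$ be its standard CAT(0) cube complex. If $G$ acts geometrically on a proper CAT(0) space $Y$, then $\tits Y$ is $G$--homotopy equivalent to $\Sigma X$.
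\end{thmi}

We do not settle that question for general cubulated groups.

\subsection{Ingredients of the proof}
From \cite{FFH} we take the covering of $\tits X$ by the sets $Q(v)$, the fact that these have diameter at most $\pi/2$, and the observation that minimal classes with an upper bound span a product. We reprove these in the generality that we need.

The new ingredient is that the nearest-point projections $\pi_v$ from the Tits cone to the cones on the $Q(v)$ commute: $\pi_v\pi_w=\pi_{v\wedge w}$ (Proposition~\ref{Prop:Proj}). This identity replaces the dimension-dependent estimates and the thickened covers of \cite{FFH}, and it leads quickly to Theorem~\ref{B}. For tame $X$ it yields a Parseval identity (Proposition~\ref{Prop:Parseval}), whose terms form a canonical partition of unity on $\tits X$. The retraction in Theorem~\ref{A} is an explicit function of these terms.

For Theorem~\ref{C}, we use the maps that a quasi-isometry induces on Tits boundaries through an ultrafilter, following Kent and Ricks \cite{KR}. We give a criterion for these maps to be homotopy inverses, and verify it by induction on hyperplanes.

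\subsection{Section breakdown}
Sections~\ref{Sec:Simp} and~\ref{Sec:Cube} contain background and introduce the spine. Section~\ref{Sec:UBS} treats the two combinatorial boundaries. Section~\ref{Sec:Tits} constructs the projections, and Section~\ref{Sec:Spine} relates $\tits X$ to the spine. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{Sec:Main}, which also contains the examples. Theorem~\ref{C} is proved in Section~\ref{Sec:RA}.

\section{Simplicial complexes and carriers}\label{Sec:Simp}

Simplicial complexes have the weak topology unless we say otherwise. The \emph{metric topology} is given by the $\ell^1$ distance between barycentric coordinates; the $\ell^2$ distance gives the same topology.

A \emph{carrier} from a complex $K$ to a space $Z$ assigns to each simplex $\tau$ a nonempty contractible set $Z_\tau\subset Z$, with $Z_{\tau'}\subset Z_\tau$ when $\tau'\subset\tau$. A map is \emph{carried} if it sends each $\tau$ into $Z_\tau$. By induction over skeleta, carried maps exist, and any two are homotopic relative to any subcomplex on which they agree. We also use Quillen's fiber theorem \cite[Theorem 10.5]{Bj}: an order-preserving map $P\to P'$ is a homotopy equivalence of realizations if the preimage of $P'_{\leq v}$ is contractible for every $v\in P'$.

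The next lemma is an equivariant form of Dowker's theorem \cite{Do}, proved with Mather's cutoff for partitions of unity.

\begin{lemma}[Changing the topology]\label{Lem:Top}
If $G$ acts simplicially on $K$, the identity map from the weak to the metric topology is a $G$--homotopy equivalence.
\end{lemma}

\begin{proof}
Given $x$ with barycentric coordinates $x_u$, let $\theta(x)$ have coordinates proportional to $\max\{0,\,x_u-\frac12\max_w x_w\}$. The map $\theta$ is equivariant and metrically continuous. It sends a metric neighborhood of $x$ into the smallest simplex containing $x$, so it is continuous from the metric to the weak topology. The straight-line homotopy from the identity to $\theta$ is equivariant, and continuous in both topologies.
\end{proof}

\section{Cube complexes and Roller classes}\label{Sec:Cube}

\subsection{Ideals of hyperplanes}
Let $\W$ be the set of hyperplanes, and $\W(x,y)$ the set of those separating $x$ from $y$. Fix a vertex $o$. For $h\in\W$, let $h^+$ be the side of $h$ not containing $o$, and write $h<k$ if $k^+\subsetneq h^+$. Every hyperplane has finitely many predecessors. Hyperplanes $h,k$ are \emph{compatible} if $h^+\cap k^+\neq\varnothing$, that is, if they are comparable or cross. A set of hyperplanes is compatible if its elements are pairwise compatible.

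An \emph{ideal} is a downward closed subset of $\W$. A compatible set generates a compatible ideal. The map $\xi\mapsto\W(o,\xi)$ identifies the Roller compactification with the set of compatible ideals, and the vertices of $X$ with the finite ones.

For sets of hyperplanes, write $A\preceq B$ if $A\smallsetminus B$ is finite, and $A\sim B$ if $A\preceq B\preceq A$.

\begin{definition}[Roller classes]
Let $\LL$ be the set of ideals modulo $\sim$, ordered by $\preceq$. It is a distributive lattice under union and intersection, with least element $0=[\varnothing]$. The poset $\RR X\subset\LL$ consists of the classes of infinite compatible ideals, and $\rsimp X$ is its simplicial realization.
\end{definition}

The set $\RR X\cup\{0\}$ is downward closed in $\LL$. Moving $o$ changes $\W(o,\xi)$ by a finite set, so $G$ acts on the poset $\RR X$. In finite dimension this is the poset used in \cite{FFH}, by \cite[Theorem 6.27]{FFH}.

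\subsection{Cuboid metrics}
We identify $X$ with the set of finitely supported vectors $x\in\prod_h[0,\rho(h)]$ such that the support of $x$ is compatible, and $x_h=\rho(h)$ whenever $h<k$ and $x_k>0$. For an ideal $A$, let $\pi_A\colon X\to X$ set the coordinates outside $A$ to zero. This is the gate map to a convex subcomplex $X_A$, and $\pi_A\pi_B=\pi_{A\cap B}$.

The maps $\pi_A$ do not increase distances in $\ell^2(\W)$, and $X$ is the directed union of the finite complexes $X_A$ with $A$ finite. Therefore the cuboid metric $d$ is the length metric induced from $\ell^2(\W)$. In particular, a map from a geodesic space to $X$ is $1$--Lipschitz for $d$ as soon as it is $1$--Lipschitz into $\ell^2(\W)$. The finite complexes $X_A$ are isometrically embedded and satisfy Gromov's link condition, so $X$ and its completion $\hX$ are CAT(0) \cite[II.5 and II.3.11]{BH}.

The coordinates and the maps $\pi_A$ extend continuously to $\hX$, and the support of a point of $\hX$ is a compatible ideal. The closure $\hX_A$ of $X_A$ is convex, being the fixed set of a $1$--Lipschitz map. Put $d_1(x,y)=\sum_h|x_h-y_h|$.

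\begin{lemma}\label{Lem:Basic}
Let $A,B$ be ideals.
\begin{enumerate}
\item $d\leq d_1$ on $X$.
\item Every coordinate is monotone along every geodesic of $\hX$.
\item $\pi_A$ is the nearest-point projection to $\hX_A$, and $\hX_A$ contains every point whose support lies in $A$.
\item $d(\pi_{A\cup B}x,\pi_Bx)=d(\pi_Ax,\pi_{A\cap B}x)$ for all $x\in\hX$.
\item If $A$ is compatible and $x,y\in\hX_A$, then $d(x,y)^2\leq d(o,x)^2+d(o,y)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), join each of $x,y$ to their coordinatewise minimum by lowering one coordinate at a time, larger hyperplanes first. Apart from the second half of (3), the other assertions pass from $X$ to $\hX$ by continuity, so we prove them in $X$.

The set $X$ is closed under the coordinatewise median $\mu$, and each map $\mu(x,y,\cdot)$ is $1$--Lipschitz. This map fixes $x$ and $y$, hence fixes $[x,y]$ pointwise, which gives (2). If $y\in X_A$, then $\mu(x,\pi_Ax,\cdot)$ fixes $x$ and sends $y$ to $\pi_Ax$. So $d(x,\pi_Ax)\leq d(x,y)$. Next, suppose that $x\in\hX$ has support in $A$, and that $y\in X$ has support $F$. Then $\pi_Fx\in X_{A\cap F}$ and $d(x,\pi_Fx)\leq d(x,y)$. Letting $y\to x$ completes (3).

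Write $\vee$ for the coordinatewise maximum. For a compatible ideal $F$, the map $\vee\colon X_F\times X_F\to X_F$ is $1$--Lipschitz for the Euclidean product metric. Applying it to $(x,o)$ and $(o,y)$ gives (5). For (4), the map $\pi_A$ takes the first pair of points to the second. The map $z\mapsto z\vee\pi_Bx$, defined on $X_F$ with $F$ the support of $x$, takes the second pair to the first.
\end{proof}

\begin{lemma}\label{Lem:Proper}
If $X$ is complete and $A$ is an infinite compatible ideal, then $X_A$ is locally finite, proper and unbounded.
\end{lemma}

\begin{proof}
Suppose that the vertex given by a finite ideal $B\subset A$ has infinitely many neighbors in $X_A$. Then $A\smallsetminus B$ has distinct minimal elements $h_1,h_2,\dots$. Raising the coordinate $h_n$ to $\min\{\rho(h_n),2^{-n}\}$ at the $n$th step gives a Cauchy sequence with no limit in $X$. Hence $X_A$ is locally finite. It is closed in $X$, so it is proper by the Hopf--Rinow theorem. An infinite locally finite complex is not compact, so $X_A$ is unbounded.
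\end{proof}

\subsection{Atoms and the spine}
If $\dim X=D<\infty$, then Dilworth's theorem divides a compatible ideal into at most $D$ chains. The class of a subideal is determined by which of these chains it contains, so $X$ is tame. In turn, a tame complex is $\omega$--dimensional, because the subsets of an infinite crossing family would generate infinitely many classes with a common upper bound in $\RR X$.

\begin{lemma}\label{Lem:Ramsey}
Let $X$ be $\omega$--dimensional. Every infinite sequence of distinct compatible hyperplanes has an increasing subsequence. The subideals of a compatible ideal satisfy the descending chain condition.
\end{lemma}

\begin{proof}
There are no infinite crossing families and no infinite decreasing sequences, so the first claim follows from Ramsey's theorem. If $A_1\supsetneq A_2\supsetneq\cdots$ are ideals and $h_i\in A_i\smallsetminus A_{i+1}$, then $(h_i)$ has no increasing subsequence.
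\end{proof}

\begin{remark}
If $X$ is $\omega$--dimensional and $\inf\rho>0$, then $X$ is complete. Indeed, a point of $\hX$ with infinite support would have $x_h=\rho(h)$ along an increasing sequence, and would not lie in $\ell^2(\W)$. Points with finite support lie in $X$ by Lemma~\ref{Lem:Basic}(3).
\end{remark}

Let $X$ be $\omega$--dimensional. We call the minimal elements of $\RR X$ \emph{atoms}. By Lemma~\ref{Lem:Ramsey}, every Roller class lies above an atom, and each atom $u$ has a representative $A_u$ whose proper subideals are all finite. This has two consequences.
\begin{itemize}
\item[(A1)] For every ideal $B$, either $A_u\subset B$ or $A_u\cap B$ is finite.
\item[(A2)] For every $h\in A_u$, all but finitely many elements of $A_u$ lie above $h$.
\end{itemize}
For (A2), observe that $\{k\in A_u: k\not\geq h\}$ is a proper subideal.

\begin{definition}[Spine]
The \emph{spine} $\Sigma X$ has the atoms as vertices. A finite set of atoms spans a simplex if it has an upper bound in $\RR X$. For $v\in\RR X$, let $\sigma(v)$ be the set of atoms $u\leq v$.
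\end{definition}

By (A1), atoms $u_1,\dots,u_n$ span a simplex exactly when $\bigcup A_{u_i}$ is compatible, so $\Sigma X$ is flag. In that case (A1) also gives $\sigma(u_1\vee\dots\vee u_n)=\{u_1,\dots,u_n\}$. If $X$ is tame, every $\sigma(v)$ is a simplex.

\section{The simplicial boundary}\label{Sec:UBS}

In this section $X$ is $\omega$--dimensional. A \emph{unidirectional boundary set} (UBS) is an infinite set $\U\subset\W$ with three properties. It contains every hyperplane that separates two of its elements. Each of its elements has infinitely many others on at most one side. It contains no facing triple, that is, no three hyperplanes bounding pairwise disjoint half-spaces.

The vertices of $\simp X$ are the $\sim$--classes of $\preceq$--minimal UBSes. Finitely many vertices $\U_i$ span a simplex if there is a UBS $\U$ with $\U_i\preceq\U$ for all $i$. In finite dimension this is the complex considered in \cite{FFH}, and the next lemma is essentially contained in \cite[Section 6]{FFH}.

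\begin{lemma}\label{Lem:UBS}
\begin{enumerate}
\item Every infinite compatible ideal is a UBS.
\item For every UBS $\U$, there is a least class $v(\U)=[A]\in\RR X$ with $\U\preceq A$.
\item For every atom $u$, the UBS $A_u$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A hyperplane separating two others lies below one of them. Disjoint compatible hyperplanes are comparable. This excludes facing triples, and shows that the elements of the ideal on the same side of $h$ as $o$ are predecessors of $h$.

(2) Call $h\in\U$ \emph{deep} if infinitely many elements of $\U$ lie above it. Three pairwise incompatible hyperplanes form a facing triple. So, by Ramsey's theorem and Lemma~\ref{Lem:Ramsey}, every infinite subset of $\U$ contains an increasing sequence, and hence a deep element. Thus all but finitely many elements of $\U$ are deep. Two deep elements are compatible, since otherwise each would have infinitely many elements of $\U$ on both sides. Let $A$ be the ideal generated by the deep elements. Any ideal $B\succeq\U$ contains all deep elements, and hence contains $A$.

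(3) Let $\U\preceq A_u$ be a UBS, and choose $h\in\U\cap A_u$. By (A2), all but finitely many $k\in A_u$ satisfy $h<k<l$ for some $l\in\U$. Each such $k$ separates $h$ from $l$, so belongs to $\U$.
\end{proof}

It follows that vertices $\U_i$ span a simplex exactly when the classes $v(\U_i)$ have an upper bound in $\RR X$. In particular, $u\mapsto A_u$ identifies $\Sigma X$ with a full subcomplex of $\simp X$.

\begin{prop}\label{Prop:Comb}
There is an equivariant map $\simp X\to\rsimp X$ that is a homotopy equivalence. If $X$ is tame, both complexes have equivariant strong deformation retractions onto a copy of $\Sigma X$.
\end{prop}

\begin{proof}
Send a simplex $\{\U_i\}$ to $\bigvee v(\U_i)$. This is an equivariant order-preserving map from the face poset of $\simp X$ to $\RR X$. The preimage of $(\RR X)_{\leq v}$ consists of all nonempty finite sets of vertices $\U$ with $v(\U)\leq v$. Such vertices exist by Lemma~\ref{Lem:UBS}(3), so the preimage is contractible and Quillen's theorem applies.

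Now let $X$ be tame. Send each vertex $\U$ of $\simp X$ to the barycenter of $\sigma(v(\U))$, and extend linearly. This is an equivariant retraction onto $\Sigma X$. Every point shares a simplex with its image, so the straight-line homotopy is the required deformation.

For $v\in\RR X$, put $c(v)=\bigvee\sigma(v)\leq v$. The map $c$ is equivariant, order-preserving and idempotent, and its image is isomorphic to the face poset of $\Sigma X$. The order-preserving map $\RR X\times\{0<1\}\to\RR X$ given by $(v,0)\mapsto c(v)$ and $(v,1)\mapsto v$ realizes the second deformation.
\end{proof}

\section{The Tits boundary}\label{Sec:Tits}

In this section $X$ and $\rho$ are arbitrary. The \emph{Tits cone} $C$ is the set of geodesic rays $a$ in $\hX$ that start at $o$ and have constant speed $|a|\geq0$. Its metric is
$$d(a,b)=\lim_{t\to\infty}d(a(t),b(t))/t.$$
It is the Euclidean cone over the complete CAT(1) space $\tits X$, so it is a complete CAT(0) space \cite[II.9.8, II.9.13, II.3.14]{BH}. We regard $\tits X$ as its unit sphere, where $d(a,b)=2\sin(\angle(a,b)/2)$. The group $G$ acts on $C$ by isometries.

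Points of $\tits X$ at angle less than $\pi$ are joined by a unique Tits geodesic, which depends continuously on them \cite[II.1.4]{BH}. So two maps to $\tits X$ that are everywhere at angle less than $\pi$ are joined by a \emph{geodesic homotopy}. It is stationary where the maps agree, and equivariant if they are.

\begin{lemma}\label{Lem:Pyth}
Let $\pi$ be the nearest-point projection to a closed convex subset $Z$ of a complete CAT(0) space.
\begin{enumerate}
\item $d(x,z)^2\geq d(x,\pi x)^2+d(\pi x,z)^2$ for all $z\in Z$.
\item $d(x,y)^2\geq d(\pi x,\pi y)^2+\big(d(x,\pi x)-d(y,\pi y)\big)^2$.
\item If $Z$ is a subcone of $C$, then $|a|^2=|\pi a|^2+d(a,\pi a)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \cite[II.2.4]{BH}. Reshetnyak's inequality
$$d(x,\pi y)^2+d(y,\pi x)^2\leq d(x,y)^2+d(\pi x,\pi y)^2+2\,d(x,\pi x)\,d(y,\pi y)$$
holds for four points of the plane by Cauchy--Schwarz, and hence in CAT(0) spaces by the $4$--point condition \cite[II.1.11]{BH}. Applying (1) to both terms on the left gives (2). In (3) we may assume $\pi a\neq0$. The function $d(a,s\pi a)^2=|a|^2+s^2|\pi a|^2-2s|a||\pi a|\cos\angle(a,\pi a)$ is least at $s=1$. So $|\pi a|=|a|\cos\angle(a,\pi a)$, and (3) follows.
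\end{proof}

\begin{definition}[Realization of a class]\label{Def:Q}
For $v=[A]\in\LL$, let $C_v\subset C$ be the closed convex subcone of rays lying in $\hX_A$. Let $\pi_v\colon C\to C_v$ be the nearest-point projection, and put $Q(v)=C_v\cap\tits X$.
\end{definition}

By Lemma~\ref{Lem:Basic}(1), changing $A$ by a finite set moves $X_A$ a finite Hausdorff distance, so $C_v$ is well defined. If $A=\W(o,\xi)$, then $X_A$ is the cubical interval from $o$ to $\xi$, and changing $o$ also moves this interval a finite Hausdorff distance. Hence $gC_v=C_{gv}$ and $g\pi_v=\pi_{gv}g$ for $g\in G$ and $v\in\RR X$.

\begin{prop}[Commuting projections]\label{Prop:Proj}
Let $v,w\in\LL$ and $a\in C$.
\begin{enumerate}
\item $\pi_v\pi_w=\pi_{v\wedge w}$.
\item $d(\pi_{v\vee w}a,\pi_wa)=d(\pi_va,\pi_{v\wedge w}a)$.
\item The sets $Q(v)$ with $v\in\RR X$ cover $\tits X$. Each is convex and has Tits diameter at most $\pi/2$, so is empty or contractible.
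\end{enumerate}
\end{prop}

\begin{proof}
Let $v=[A]$ and $p(t)=\pi_A(a(t))$. We will show that
\begin{equation}\label{Eq:Track}
\lim_{t\to\infty}d\big(p(t),(\pi_va)(t)\big)/t=0 .
\end{equation}
Given this, (1) follows from the identity $\pi_A\pi_B=\pi_{A\cap B}$ and the fact that $\pi_A$ is $1$--Lipschitz, while (2) follows from Lemma~\ref{Lem:Basic}(4).

\step{The projected ray is almost geodesic}
For $s\in[0,1]$, let $s\cdot x$ be the point of $[o,x]$ at distance $s\,d(o,x)$ from $o$. By Lemma~\ref{Lem:Basic}(3), $f(t)=d(a(t),p(t))$ is the distance from $a(t)$ to $\hX_A$. It is convex and vanishes at $0$, so $f(t)/t$ increases to a limit $\ell\leq|a|$. For $T\geq t>0$, the point $\frac tT\cdot p(T)$ lies in $\hX_A$, within $\frac tTf(T)\leq\ell t$ of $a(t)$. Lemma~\ref{Lem:Pyth}(1) now gives
$$d\big(p(t),\tfrac tT\cdot p(T)\big)\leq t\,\epsilon(t),\qquad\text{where}\quad\epsilon(t)=\sqrt{\ell^2-f(t)^2/t^2}\longrightarrow0 .$$

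\step{The limiting ray}
By convexity of the metric, $d(\frac st\cdot p(t),\frac sT\cdot p(T))\leq s\,\epsilon(t)$ for $s\leq t\leq T$. Therefore $b(s)=\lim_{T\to\infty}\frac sT\cdot p(T)$ exists. It defines a ray $b\in C_v$ with $d(p(t),b(t))\leq t\,\epsilon(t)$, so $d(a,b)=\ell$. Every $b'\in C_v$ has $d(a(t),b'(t))\geq f(t)$, so $d(a,b')\geq\ell$. Thus $b=\pi_va$, proving \eqref{Eq:Track}.

\step{The covering}
By Lemma~\ref{Lem:Basic}(2), the support of $a(t)$ increases with $t$. The union of these supports is a compatible ideal $A$, and $a\in C_{[A]}$ by Lemma~\ref{Lem:Basic}(3). If $a\neq0$, then $A$ is infinite. The diameter bound follows from Lemma~\ref{Lem:Basic}(5), and $Q(v)$ is convex because $C_v$ is.
\end{proof}

\section{Connections between the Tits boundary and the spine}\label{Sec:Spine}

In this section $X$ is tame and complete. Let $C\Sigma$ be the set of nonnegative vectors $\lambda=(\lambda_u)$, indexed by the atoms, whose support is empty or a simplex of $\Sigma X$. As with $X$, its piecewise Euclidean metric is the length metric induced from $\ell^2$. It is the Euclidean cone over $\Sigma X$ with the all-right spherical metric.

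The path from $\lambda$ to $\lambda'$ through their coordinatewise minimum has length at most $\sqrt2\,\|\lambda-\lambda'\|$. For unit vectors, $\|\lambda-\lambda'\|^2\leq\sum_u|\lambda_u^2-\lambda_u'^2|\leq2\|\lambda-\lambda'\|$. So, taking the $\lambda_u^2$ as barycentric coordinates, the unit sphere of $C\Sigma$ is $\Sigma X$ with its metric topology.

\subsection{A Parseval identity}
For $p\in\RR X$, let $p^-$ be the join of the finitely many elements of $\LL$ strictly below $p$. Call $p$ \emph{irreducible} if $p^-\neq p$. Atoms are irreducible, with $p^-=0$. By induction, each Roller class is the join of the irreducible classes below it. By distributivity, an irreducible class lying below a finite join lies below one of its terms. For irreducible $p$, define
$$m_p(a)=d(\pi_pa,\pi_{p^-}a).$$

\begin{prop}\label{Prop:Parseval}
If $a\in C_v$ and $p\not\leq v$, then $m_p(a)=0$. For all $a,b\in C$,
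$$\sum_p m_p(a)^2=|a|^2\qquad\text{and}\qquad\sum_p\big(m_p(a)-m_p(b)\big)^2\leq d(a,b)^2 .$$
\end{prop}

\begin{proof}
In the first claim, $p\wedge v\leq p^-$. So $\pi_pa=\pi_{p\wedge v}a$ lies in $C_{p^-}$, and hence equals $\pi_{p^-}\pi_pa=\pi_{p^-}a$.

Choose $v,w\in\RR X\cup\{0\}$ with $a\in C_v$ and $b\in C_w$. List the irreducible classes below $v$ or $w$ as $p_1,\dots,p_n$, so that $p_i<p_j$ implies $i<j$. No other class contributes to either sum. Let $v_j=p_1\vee\dots\vee p_j\in\LL$, with $v_0=0$. Then $p_j^-\leq v_{j-1}$ and $p_j\not\leq v_{j-1}$, so $p_j\wedge v_{j-1}=p_j^-$.

Put $a_j=\pi_{v_j}a$ and $b_j=\pi_{v_j}b$. Proposition~\ref{Prop:Proj} gives $a_{j-1}=\pi_{v_{j-1}}a_j$ and $d(a_j,a_{j-1})=m_{p_j}(a)$, and likewise for $b$. By Lemma~\ref{Lem:Pyth},
\begin{align*}
|a_j|^2&=|a_{j-1}|^2+m_{p_j}(a)^2,\\
d(a_j,b_j)^2&\geq d(a_{j-1},b_{j-1})^2+\big(m_{p_j}(a)-m_{p_j}(b)\big)^2 .
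\end{align*}
Sum over $j$, using $a_0=b_0=0$, $a_n=a$ and $b_n=b$.
\end{proof}

\begin{lemma}[The retraction]\label{Lem:r}
The formula
$$r(a)_u=\Bigg(\sum_{p\geq u}\frac{m_p(a)^2}{|\sigma(p)|}\Bigg)^{1/2}$$
defines an equivariant, norm-preserving, $1$--Lipschitz map $r\colon C\to C\Sigma$. If $v\in\RR X$ and $a\in C_v$, then $r(a)$ is supported in $\sigma(v)$.
\end{lemma}

\begin{proof}
Equivariance is clear. Each irreducible $p$ occurs for exactly $|\sigma(p)|$ atoms $u$, so the claims about support and norm follow from Proposition~\ref{Prop:Parseval}. By the triangle inequality and the same proposition,
$$\|r(a)-r(b)\|^2\leq\sum_u\sum_{p\geq u}\frac{(m_p(a)-m_p(b))^2}{|\sigma(p)|}\leq d(a,b)^2 .$$
Since $C$ is geodesic, $r$ is also $1$--Lipschitz for the length metric on $C\Sigma$.
\end{proof}

\subsection{Embedding the spine}
We need a point of $Q(u)$ for each atom $u$. In finite dimension the circumcenter would serve, as in \cite{FLM,FFH}. To avoid a radius estimate in unbounded dimension, we use a counting argument. The integer $\tau(g)$ below is the transfer character of Caprace's appendix to \cite{CFI}.

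\begin{lemma}\label{Lem:Fix}
The stabilizer $G_u$ of an atom $u$ fixes a point of $Q(u)$.
\end{lemma}

\begin{proof}
Write $A=A_u$, and let $\nu(h)$ be the number of predecessors of $h$. By (A2), the ideal $B_n=\{h\in A:\nu(h)\leq n\}$ is finite. Let $x_n$ be the corresponding vertex. By Lemma~\ref{Lem:Proper}, a subsequence of $(x_n)$ converges in the cone topology to a point of $Q(u)$. It suffices to show that $d(gx_n,x_n)$ is bounded for each $g\in G_u$.

We have $gA\sim A$, and $(gh)^+=g(h^+)$ for all but finitely many $h$. So $g$ restricts to an order isomorphism between cofinite subsets $A'$ and $gA'$ of $A$. By (A2), for all but finitely many $h\in A'$, the hyperplane $h$ lies above all of $A\smallsetminus A'$ and $gh$ lies above all of $A\smallsetminus gA'$. For these $h$,
$$\nu(gh)=\nu(h)+\tau(g),\qquad\text{where}\quad\tau(g)=|A\smallsetminus gA'|-|A\smallsetminus A'| .$$
Hence the sets $\W(gx_n,x_{n+\tau(g)})=\W(o,go)\,\triangle\,gB_n\,\triangle\,B_{n+\tau(g)}$ all lie in one finite set. By Lemma~\ref{Lem:Basic}(1), $d(gx_n,x_{n+\tau(g)})$ is bounded.

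If $\tau(g)=0$, we are done. Otherwise, for large $n$, the element $g$ maps $\{h\in A:\nu(h)=n\}$ bijectively to $\{h\in A:\nu(h)=n+\tau(g)\}$, preserving widths. So $d_1(x_{n-1},x_n)$ is eventually periodic, and $d(x_n,x_{n+\tau(g)})$ is bounded as well.
\end{proof}

Applying the lemma to one atom in each orbit, we choose points $\chi(u)\in Q(u)$ with $\chi(gu)=g\chi(u)$.

\begin{lemma}[The embedding]\label{Lem:iota}
There is an equivariant, norm-preserving, $1$--Lipschitz map $\iota\colon C\Sigma\to C$ with $r\circ\iota=\mathrm{id}$. If $\lambda$ is supported in $\sigma(v)$, then $\iota(\lambda)\in C_v$.
\end{lemma}

\begin{proof}
Let $\{u_1,\dots,u_n\}$ be a simplex, with join $w=[A]$, where $A=\bigcup A_{u_i}$. The ideal $B=\bigcup_{i\neq j}A_{u_i}\cap A_{u_j}$ is finite by (A1); let $y$ be the corresponding vertex. For $i\neq j$, elements of $A_{u_i}\smallsetminus B$ and $A_{u_j}\smallsetminus B$ are compatible and incomparable. So the convex subcomplex $Z=\{x\vee y:x\in X_A\}$ is a product $Z_1\times\dots\times Z_n$, where $Z_i$ has coordinates $A_{u_i}\smallsetminus B$. The map $x\mapsto x\vee y$ moves points a bounded distance, and takes $X_A$ onto $Z$ and $X_{A_{u_i}}$ onto $Z_i$. Therefore
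$$C_w=C_{u_1}\times\dots\times C_{u_n}.$$

On the orthant of $C\Sigma$ over this simplex, put $\iota(\lambda)=(\lambda_{u_i}\chi(u_i))_i\in C_w$. This is an isometric embedding of the orthant. As $C$ is uniquely geodesic, such an embedding is determined by its values on the axes. So these maps agree on overlaps and define an equivariant $1$--Lipschitz map $\iota$. Finally, $m_{u_i}(\iota\lambda)=|\pi_{u_i}\iota\lambda|=\lambda_{u_i}$. These terms exhaust the Parseval sum, so all other $m_p(\iota\lambda)$ vanish, and $r(\iota\lambda)=\lambda$.
\end{proof}

\section{Proof of the main theorems}\label{Sec:Main}

\subsection{Tame complexes}

\begin{proof}[Proof of Theorem~\ref{A}]
The maps $r$ and $\iota$ preserve norms and are $1$--Lipschitz, so they do not increase angles. They therefore restrict to equivariant maps between $\tits X$ and $\Sigma X$ that are $1$--Lipschitz for the two length metrics. Since $r\iota=\mathrm{id}$, the map $\iota$ is an isometric embedding and $\iota r$ is a retraction onto its image.

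Every $a\in\tits X$ lies in $Q(v)$ for some $v\in\RR X$. By Lemmas~\ref{Lem:r} and~\ref{Lem:iota}, so does $\iota r(a)$. Hence $\angle(a,\iota r(a))\leq\pi/2$, and the geodesic homotopy from the identity to $\iota r$ is an equivariant strong deformation retraction. Proposition~\ref{Prop:Comb} deals with the other two boundaries, and Lemma~\ref{Lem:Top} reconciles the topologies.
\end{proof}

\subsection{Arbitrary complexes}
The proof below follows the pattern of Kramer's argument for spaces of directions \cite[Section 3]{Kr}, with the commuting projections supplying the approximation.

\begin{proof}[Proof of Theorem~\ref{B}]
Part (3) is in Proposition~\ref{Prop:Comb}. Part (2) follows from Lemma~\ref{Lem:Proper}, since an unbounded proper CAT(0) space contains a ray.

For (1), Proposition~\ref{Prop:Proj}(3) shows that $\tau\mapsto Q(\max\tau)$ is a carrier from $\rplus X$ to $\tits X$. Let $F$ be a carried map. For $g\in G$, the map $g^{-1}Fg$ is also carried, so it is homotopic to $F$. The space $\tits X$ is an absolute neighborhood retract \cite[Theorem 3.2]{Kr}, so it has the homotopy type of a CW complex. By Whitehead's theorem, it suffices to show that $F$ is a weak equivalence.

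\step{Approximation}
Let $K$ be a finite complex of dimension $n$, and let $\phi\colon K\to\tits X$ be continuous. Subdivide $K$ so that the image of each simplex has $d$--diameter less than $\epsilon=1/(10(n+1))$. For each vertex $x$, choose any $v_x\in\RR X$ with $\phi(x)\in Q(v_x)$. For a simplex $\kappa$, let $v_\kappa$ be the meet of the classes $v_x$ over its vertices.

By Proposition~\ref{Prop:Proj}(1), $\pi_{v_\kappa}$ is the composition of the $1$--Lipschitz maps $\pi_{v_x}$. So, for $a\in\phi(\kappa)$,
$$d(a,\pi_{v_\kappa}a)\leq\sum_x d(a,\pi_{v_x}a)\leq\sum_x d(a,\phi(x))<1/10 .$$
Normalizing $\pi_{v_\kappa}a$ gives a point $c_\kappa\in Q(v_\kappa)$ within $1/5$ of $a$. In particular $Q(v_\kappa)\neq\varnothing$. Thus $\kappa\mapsto v_\kappa$ defines a simplicial map $\Lambda$ from the barycentric subdivision $K'$ to $\rplus X$.

For a simplex $\tau=(\kappa_0\subset\dots\subset\kappa_j)$ of $K'$, the points $c_{\kappa_i}$ all lie in $Q(v_{\kappa_0})$. Let $Z_\tau$ be their convex hull there. Balls of $d$--radius $1/2$ in $\tits X$ are convex, so $Z_\tau$ lies within $1/2$ of every point of $\phi(\tau)$. Let $\phi'$ be carried by $\tau\mapsto Z_\tau$. Then $\phi\simeq\phi'$ by geodesic homotopy. Also $\phi'\simeq F\Lambda$, since both maps are carried by $\tau\mapsto Q(v_{\kappa_0})$. The two homotopies can be taken stationary at any vertex $x$ with $\phi(x)=F(v_x)$.

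\step{Surjectivity}
Take $K$ to be a point, or a sphere whose base vertex $x$ maps to $F(v)$. In the second case choose $v_x=v$. The approximation shows that $F$ is onto on $\pi_0$ and on all homotopy groups.

\step{Injectivity}
Let $S$ be a triangulated sphere of dimension at least $0$, and let $\lambda\colon S\to\rplus X$ be simplicial. Suppose that $F\lambda$ extends to a map $\phi$ on the cone over $S$. Apply the approximation to a subdivision $K$ of this cone. For a vertex $x$ of $K$ lying in $S$, choose $v_x=\max\lambda(\eta)$, where $\eta$ is the smallest simplex of $S$ containing $x$. For every simplex $\eta$ of $S$, both $\lambda$ and $\Lambda$ then send $\eta$ into the subcomplex of $\rplus X$ spanned by the classes at most $\max\lambda(\eta)$. These subcomplexes are cones, so they form a carrier. Hence $\lambda\simeq\Lambda|_S$, which is null-homotopic.
\end{proof}

\subsection{Necessity of the hypotheses}\label{Sec:Ex}
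All complexes in this subsection have the standard metric.

\begin{example}[Completeness]\label{Ex:Cube}
Let $X$ consist of the finitely supported points of $[0,1]^{\mathbb N}$. Its completion is the convex set $\ell^2\cap[0,1]^{\mathbb N}$, which contains no ray. So $\tits X$ is empty. But every infinite set of hyperplanes represents a Roller class.
\end{example}

The next example is built on Rado's poset \cite{Ra}. The fact that UBSes behave differently in unbounded dimension is the subject of \cite{Ha2}.

\begin{example}[Tameness]\label{Ex:Rado}
Let $J$ be the set of real sequences $(t_1,t_2,\dots)$ such that $t_i\geq i-1$, with equality for all but finitely many $i$, and such that $t_k>k-1$ implies $t_i\geq k-1$ for all $i$. This is a CAT(0) cube complex, based at its least vertex $o$. Its hyperplanes $(i,j)=\{t_i=j-\frac12\}$, for $1\leq i\leq j$, are pairwise compatible, and
$$(i,j)<(k,l)\iff(i=k\text{ and }j<l)\ \text{ or }\ j<k .$$
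Call $\{(i,j):j\geq i\}$ the $i$th \emph{column}. An antichain containing $(i,j)$ meets only the first $j$ columns, each at most once. So $J$ is $\omega$--dimensional and locally finite.

\step{Construction}
Let $J_n\subset J$ be the convex subcomplex on which all $t_i\geq n-1$. The symmetric group $S_n$ acts on $J_n$ by permuting the first $n$ coordinates, and fixes the least vertex $x_n$ of $J_n$. Put $G=\bigcup S_n$. Let $X$ be the quotient of $G\times J$ in which $(gs,t)$ is identified with $(g,st)$ whenever $s\in S_n$ and $t\in J_n$. Let $X_n$ be the image of $S_n\times J$. Then $X_1=J$, and $X_{n+1}$ consists of $n+1$ copies of $X_n$ glued along the convex subcomplex $J_{n+1}$. So $X=\bigcup X_n$ is a CAT(0) cube complex with a $G$--action, and each $gJ$ is convex in it.

The complex $X_n$ is a finite union of translates of $J$, and is attached to the rest of $X$ only along $J_{n+1}$. Each vertex and each hyperplane of $X$ therefore lies in $X_n\smallsetminus J_{n+1}$ for large $n$. It follows that $X$ is locally finite. It is also $\omega$--dimensional: all members of an infinite crossing family would meet one $X_n$, so infinitely many would meet one translate of $J$, and cross there.

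\step{Fixed points}
For each $g\in G$ we have $J_n\subset gJ$ for large $n$, so $J$ and $gJ$ meet the same hyperplanes up to a finite set. Thus $G$ fixes the Roller class of the set of hyperplanes of $J$. It also fixes any limit point of $(x_n)$ in the boundary of the proper space $J$. So $G$ has fixed points in $\rsimp X$ and $\tits X$.

\step{No fixed point in $\simp X$}
Let $\U$ be a minimal UBS. As in Lemma~\ref{Lem:UBS}, it contains an increasing sequence $(h_i)$. If some $h_i^+$ lies in some $X_n$, then infinitely many terms meet one translate of $J$. Otherwise each $h_i^+$ meets $J_n$ for large $n$, so each $h_i$ meets $J$. In both cases $\U$ contains an increasing sequence of hyperplanes of $J$.

If this sequence ends in one column, then $\U$ contains a tail of that column. If it visits infinitely many columns, then $\U$ contains a tail of the column of its first term, because $\U$ contains everything between two terms. Columns are UBSes, so $\U$ is equivalent to a column. The group $G$ permutes the infinitely many classes of columns transitively. Hence it preserves no finite nonempty set of vertices of $\simp X$, and fixes no point.
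\end{example}

\begin{remark}
The map in Theorem~\ref{B}(1) cannot always be made equivariant either. In Farley's locally finite complex for Thompson's group $V$, any two vertices have a common expansion. Orienting every hyperplane towards expansion therefore gives a fixed point in the Roller boundary. However, $V$ fixes no point of the Tits boundary \cite{Fa}.
\end{remark}

\section{Other CAT(0) spaces}\label{Sec:RA}

In this section $X$ is finite-dimensional and locally finite, with the standard metric. Thus $d\leq d_1\leq\sqrt{\dim X}\,d$. We use the Gromov product
$$(y\,|\,z)_x=\tfrac12\big(d_1(x,y)+d_1(x,z)-d_1(y,z)\big),$$
which is Lipschitz in each variable. For vertices, it counts the hyperplanes separating $x$ from both $y$ and $z$. By Lemma~\ref{Lem:Basic}(2), it vanishes when $x\in[y,z]$.

\subsection{A criterion for quasi-isometries}

\begin{definition}[Progressive]
Let $Y$ be a proper CAT(0) space. A quasi-isometry $f\colon Y\to X$ is \emph{progressive} if there are constants $c,K>0$ such that
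$$(fy\,|\,fz)_{fx}\geq c\,d(x,y)-K\qquad\text{whenever }y\in[x,z].$$
\end{definition}

So the image of a geodesic may recross hyperplanes, but a definite fraction of its progress is never undone.

\begin{prop}\label{Prop:QI}
Let $G$ act on $Y$ by isometries and on $X$ by automorphisms. Suppose that a progressive quasi-isometry $f\colon Y\to X$ commutes with each $g\in G$ up to bounded distance. Then $\tits Y$ and $\tits X$ are $G$--homotopy equivalent.
\end{prop}

\begin{proof}
Let $\bar f$ be a quasi-inverse of $f$, and let $L$ be a quasi-isometry constant for both maps. Represent boundary points by unit speed rays from $o\in X$ and $o'=\bar f(o)\in Y$. Fix a nonprincipal ultrafilter on $\mathbb N$; limits and the words ``almost all'' refer to it. Taking limits in the visual compactifications, define
$$\Phi(b)=\lim f(b(n))\in\tits X,\qquad\Psi(a)=\lim\bar f(a(n))\in\tits Y.$$
Compare \cite[Section 6]{KR}. These maps are equivariant, because bounded perturbations do not affect the limits. By convexity, the points at distance $s$ from $o$ on $[o,x]$ and $[o,x']$ are at most $2s\,d(x,x')/d(o,x)$ apart. It follows that $d(\Phi b,\Phi b')\leq2L^2d(b,b')$, and similarly for $\Psi$. We will show that $\Phi\Psi$ and $\Psi\Phi$ move every point by an angle less than $\pi$. Geodesic homotopies then finish the proof.

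\step{Opposite rays}
Suppose that $a,a'$ are unit speed rays from a point $e$ of a CAT(0) space, with $\angle(a,a')=\pi$. Suppose that $\lim y_n=a'$, and let $\epsilon>0$ be small. For some $s$, the comparison angle at $e$ between $a(s)$ and $a'(s)$ exceeds $\pi-\epsilon$. By monotonicity of comparison angles, the same holds for $a(T)$ and $y_n$, for all $T\geq s$ and almost all $n$. The CAT(0) inequality then shows that $[y_n,a(T)]$ passes within $\epsilon\,d(e,y_n)$ of $e$.

In what follows, implied constants do not depend on $\epsilon$, $n$ or $T$.

\step{The composition $\Phi\Psi$}
Let $b=\Psi a$, and suppose that $\angle(a,\Phi b)=\pi$. Apply the preceding step with $y_n=f(b(n))$. For almost all $n$ and all large $T$, we get $(y_n\,|\,a(T))_o=O(\epsilon n+1)$. On the other hand, for fixed $n$ and almost all $T$, the geodesic $[o',\bar f(a(T))]$ passes within $1$ of $b(n)$. Since $f$ is progressive, $(y_n\,|\,a(T))_o\geq cn-O(1)$. This is a contradiction when $\epsilon$ is small and $n$ is large.

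\step{The composition $\Psi\Phi$}
Let $a=\Phi b$, and suppose that $\angle(b,\Psi a)=\pi$. Put $y_n=\bar f(a(n))$. For almost all $n$ and all large $T$, the geodesic $[y_n,b(T)]$ passes within $O(\epsilon n+1)$ of $o'$. Since $f$ is progressive,
$$\big(o\,|\,f(b(T))\big)_{a(n)}\geq cn/L-O(\epsilon n+1).$$
For almost all $T$, the geodesic $[o,f(b(T))]$ passes within $1$ of $a(n)$, so the left side is $O(1)$. This is again a contradiction.
\end{proof}

\subsection{Right-angled groups}
Let $G$ be the right-angled Artin or Coxeter group on a finite graph $\Gamma$. Its standard cube complex $X$ has vertex set $G$, and $d_1$ is the word metric. Let $G$ act geometrically on a proper CAT(0) space $Y$, and let $f\colon Y\to G$ be a quasi-inverse of an orbit map. Then $d_1(f(gy),gf(y))$ is bounded independently of $g$ and $y$.

\begin{prop}\label{Prop:RA}
The map $f$ is progressive.
\end{prop}

\begin{proof}
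We induct on the number of vertices of $\Gamma$, the trivial group being the base case. The letter $L$ denotes a sufficiently large constant depending only on the action and on $f$.

\step{Centralizers}
Let $s$ be a standard generator, and let $H$ be generated by its neighbors in $\Gamma$. Then $H$ is the vertex set of one side of the carrier of the hyperplane dual to the edge $(1,s)$. Every hyperplane is a translate of one of these finitely many. The centralizer of $s$ is $H\times\langle s\rangle$.

Let $M\subset Y$ be the closed convex set on which the displacement of $s$ is least. It is nonempty by \cite[II.6.10]{BH}; fix $q\in M$. The centralizer acts cocompactly on $M$, as in \cite{Ru}. Indeed, if $gq$ is within a given distance of $M$, then $g^{-1}sg$ moves $q$ a bounded distance, so takes finitely many values. Such $g$ therefore lie in finitely many right cosets of the centralizer.

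There is an $H$--invariant splitting $M=Y_s\times E$, where $E$ is a line if $s$ has infinite order \cite[II.6.8]{BH} and a point otherwise. The group $\langle s\rangle$ acts trivially on $Y_s$ and cocompactly on $E$. Hence $H$ acts geometrically on $Y_s$, and the inductive hypothesis applies to this action.

\step{Geodesics with both ends near a hyperplane}
We claim that there are $c_1,K_1>0$ with the following property. If $fx$ and $fz$ lie within $D$ of a common hyperplane, and $y\in[x,z]$, then
\begin{equation}\label{Eq:Hyp}
(fy\,|\,fz)_{fx}\geq c_1d(x,y)-K_1(D+1).
\end{equation}
We may translate by $G$ and move $x,z$ a distance $O(D+1)$; by convexity of the metric, $y$ then moves by $O(D+1)$. So it suffices to treat $x=g_1q$ and $z=g_2q$, with $g_1,g_2\in H$.

Let bars denote projection to $Y_s$. The orbit map $H\to Y_s$ is a quasi-isometry, so $d(\bar x,\bar z)\geq d(x,z)/L-L$. The projection of $[x,z]$ is a geodesic of constant speed, so also $d(\bar x,\bar y)\geq d(x,y)/L-L$. The point $y$ is uniformly close to $gs^mq$ for some $g\in H$ and $m\in\mathbb Z$, and then $\bar y$ is uniformly close to $g\bar q$. By induction, $(g\,|\,g_2)_{g_1}\geq c\,d(\bar x,\bar y)-K$ for uniform $c,K>0$. For every $g'\in H$ we have $d_1(gs^m,g')=d_1(g,g')+d_1(1,s^m)$. Hence $(gs^m\,|\,g_2)_{g_1}=(g\,|\,g_2)_{g_1}$, which proves \eqref{Eq:Hyp}.

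\step{Arbitrary geodesics}
Fix $\delta>0$ smaller than both $1/(2L)$ and $c_1/(2K_1+2)$. Let $y\in[x,z]$, and put $t=d(x,y)$ and $N(w)=(fy\,|\,fw)_{fx}$. It suffices to bound $t$ under the assumption that $N(z)<\delta t$.

If $t$ is large, then $N(y)=d_1(fx,fy)\geq\delta t$. Walking from $y$ to $z$, we find $w,w'\in[y,z]$ with $d(w,w')\leq1$ and $N(w)\geq\delta t>N(w')$. In particular $N(w)\leq\delta t+O(1)$. Some hyperplane $h$ separates $fx$ from $fy$ and $fw$, but not from $fw'$. It separates $fw$ from $fw'$, so it lies within $O(1)$ of $fw'$. Every hyperplane separating $fx$ from $h$ is counted by $N(w)$, so $h$ lies within $\delta t+O(1)$ of $fx$. Applying \eqref{Eq:Hyp} to $[x,w']$ gives
$$\delta t>N(w')\geq c_1t-K_1\delta t-O(1).$$
By the choice of $\delta$, this bounds $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Propositions~\ref{Prop:RA} and~\ref{Prop:QI}, the spaces $\tits Y$ and $\tits X$ are $G$--homotopy equivalent. Now apply Theorem~\ref{A}.
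\end{proof}

\end{document}
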